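\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Stability of direct images and isogeny factors of the Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle under a finite map $X\to Y$ of complex curves is stable when $g(Y)\ge2$, and semistable when $g(Y)=1$. We prove this in every rank and degree unless the Jacobian of the maximal \'etale subcover occurs twice in the Jacobian of $X$, up to isogeny. For primitive covers, we deduce that counterexamples fill at most half the dimension of the Hurwitz space, and that moving one simple branch point avoids them. The conjecture for the remaining covers is left open.
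\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a finite map of degree $n$ between smooth connected complex projective curves, with $g(Y)\ge1$ and $g(X)\ge2$. A vector bundle $F$ of rank $r$ on $X$ has a direct image $f_*F$ of rank $rn$ on $Y$. When $X$ is a general spectral curve and $F$ a general line bundle, this construction yields a general stable bundle on $Y$ \cite{BNR}. For other covers the direct images may fill only a small part of the moduli of bundles on $Y$, and it is not clear that any of them is stable.

\medskip
\noindent\textbf{Conjecture (Beauville \cite{B00,B06}).}
Let $r\ge1$ and $d\in\ZZ$, and let $F$ be a general stable bundle of rank $r$ and degree $d$ on $X$. Then $f_*F$ is semistable, and it is stable if $g(Y)\ge2$.
\medskip

We say that the conjecture \emph{holds for $f$} if this is true for all $r$ and $d$. Coskun, Larson and Vogt \cite{CLV} proved the statement when $f$ is general in a component of the Hurwitz space of $Y$. Their survey \cite{CLVs} records the case of an arbitrary cover as open.

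Every cover factors uniquely as $X\to Y'\to Y$, where $Y'\to Y$ is \'etale and $\pi_1(X)\to\pi_1(Y')$ is surjective. We call $Y'$ the \emph{maximal \'etale subcover}. The Jacobian $J_X$ is isogenous to the product of $J_{Y'}$ and the Prym variety of $X\to Y'$. Our main result gives a condition on an individual cover.

\begin{theorem}\label{thm:basic}
If $J_{Y'}$ is not isogenous to an abelian subvariety of the Prym variety of $X\to Y'$, then the conjecture holds for $f$.
\end{theorem}

There is no restriction on the degree of $f$, on its ramification or on its monodromy.

\begin{corollary}
If $\End(J_X)$ is commutative, then the conjecture holds for every finite map from $X$ to a curve of positive genus.
\end{corollary}
\begin{proof}
An abelian variety with an isogeny factor $J_{Y'}\times J_{Y'}$ has non-commuting endomorphisms.
\end{proof}

This applies, for instance, to the modular curves $X_0(p)$ of prime level and genus at least $2$, by \cite{Ribet}.

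\subsection{Main result}
Theorem \ref{thm:basic} follows from a more precise statement. Write $\theta_X$ and $\theta_Y$ for the classes of the principal polarisations of the two Jacobians.

\begin{definition}\label{def:exc}
A homomorphism $u\colon J_X\to J_Y$ is \emph{exceptional} for $f$ if there is an integer $m$ with $0<m<n$ such that
\[
u\circ f^*=[m]\qquad\text{and}\qquad m\,\theta_X-u^*\theta_Y\ \text{ is nef.}
\]
\end{definition}

If $X$ were disconnected, the norm map of a component of degree $m$ would have these two properties. An exceptional homomorphism thus imitates a component of the cover.

\begin{theorem}\label{thm:main}
Let $f=e\circ f_0$ with $e$ \'etale, and suppose that $f_0$ has no exceptional homomorphism. Then for all $r$ and $d$, the direct image $f_*F$ of a general stable bundle $F$ of rank $r$ and degree $d$ is polystable. If $g(Y)\ge2$, it is stable.
\end{theorem}

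\subsection{Moving the branch points}
We call a cover \emph{primitive} if it is not a composite of two covers of degree greater than $1$.

\begin{theorem}\label{thm:families}
Let $(f_t\colon X_t\to Y)_{t\in T}$ be an algebraic family of primitive covers of degree $n$, with branch divisors of degree $b>0$. Assume that the branch map $T\to\Sym^bY$ has finite fibres. There is a closed subset $\Sigma\subset T$ such that $f_t$ has no exceptional homomorphism for $t\notin\Sigma$, and such that
\begin{enumerate}
\item $\dim\Sigma\le b/2$;
\item $\Sigma$ is finite if the branch divisors have the form $B_0+y(t)$, with $B_0$ a fixed effective divisor of degree $b-1$.
\end{enumerate}
In particular the conjecture holds for $f_t$, in all ranks and degrees at once, for every $t\notin\Sigma$.
\end{theorem}

For a simply branched cover with $b>0$, the map $X\to Y'$ is primitive. Indeed, a proper intermediate curve $Z\ne Y'$ would be ramified over $Y'$, and would produce a branch point of multiplicity at least $\deg(X/Z)\ge2$. The Hurwitz space of simply branched covers has dimension $b$. So by Theorems \ref{thm:main} and \ref{thm:families}, the counterexamples in it lie in a closed subset of codimension at least $b/2$.

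\subsection{Sketch of the proof}
Suppose that the general $f_*F$ is not polystable. It then has a canonical proper subbundle $S$, of some rank $s$. The line bundle $\det S$ depends only on $\det F$, and so defines a homomorphism $u\colon J_X\to J_Y$. Replacing $F$ by $F\otimes f^*N$ replaces $S$ by $S\otimes N$, which forces $u\circ f^*=[s/r]$. Bogomolov's inequality on products $Y\times B$ then shows that $u$ is exceptional.

To pass from polystability to stability we use first-order deformations. A splitting of $f_*F$ that persists under all deformations of $F$ allows us to prescribe simple poles of its off-diagonal endomorphisms. Traces of their products give functions on $Y$ with a single double pole, which cannot occur at a general point when $g(Y)\ge2$.

For Theorem \ref{thm:families}, an exceptional homomorphism gives a closed $1$-form on the total space of a family of covers. Contracting it with the motion of the branch points produces functions with poles on the ramification divisor, and Clifford's theorem bounds their number.

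\subsection{Relation to previous work and outlook}
\subsubsection*{Known cases}
Beauville \cite{B00} treated \'etale covers, covers whose degree is small compared with $g(Y)$, and line bundles whose Euler characteristic is small compared with $g(Y)$. The closest earlier result is the generic theorem of \cite{CLV}, which is proved by degeneration. Over $\CC$, Theorem \ref{thm:basic} replaces genericity by an explicit condition, and Theorem \ref{thm:families} bounds the dimension of what remains.

\subsubsection*{Methods}
The idea of twisting by the Jacobian and exploiting the scarcity of algebraic classes on it goes back to Raynaud's work on theta divisors \cite{Raynaud}. Obstructions to deforming a subbundle, read off from a map on $H^1$, are central to the work of Landesman and Litt on isomonodromy \cite{LL}. Bounding a family of maps by applying Clifford's theorem to its first-order deformations is a method of Arbarello and Cornalba \cite{AC}.

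\subsubsection*{The remaining covers}
We do not prove the full conjecture. Our arguments say nothing about polystability when $X\to Y'$ has an exceptional homomorphism, and we do not claim that such a cover is a counterexample.

\subsection{Outline of the paper}
Section \ref{sec:hom} constructs the exceptional homomorphism, and Section \ref{sec:split} rules out splittings. We combine the two in Section \ref{sec:conclusion}. Section \ref{sec:families} treats families of covers.

\subsection{Notation and conventions}
We work over $\CC$. We write $J_X=\Pic^0(X)$, and $\Nm\colon J_X\to J_Y$ for the norm, so that $\Nm\circ f^*=[n]$. We fix $r$ and $d$, and write $M$ for the moduli space of stable bundles of rank $r$ and degree $d$ on $X$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The variety $M$ is smooth and irreducible, and carries a universal bundle \'etale-locally. The map $\det\colon M\to\Pic^d(X)$ is smooth and surjective, with irreducible unirational fibres \cite{Seshadri}.

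\item[(F2)] Let $C$ and $B$ be smooth projective curves, and let $\ca L$ be a line bundle on $C\times B$ inducing $c\colon B\to\Pic(C)$. The component $\gamma\in H^1(C)\otimes H^1(B)$ of $c_1(\ca L)$ satisfies $\gamma^2=-2\deg c^*\theta_C$ \cite[VIII.2]{ACGH}.

\item[(F3)] A torsion-free sheaf $\ca G$ on $C\times B$ that is semistable on the general fibre $C\times\{t\}$ satisfies Bogomolov's inequality $2\rk(\ca G)\ch_2(\ca G)\le c_1(\ca G)^2$. This is \cite[Theorem 3.2]{Langer} applied to the nef class of a fibre; see also \cite{Moriwaki}.

\item[(F4)] Fix a K\"ahler form on a curve. A bundle is polystable if and only if it has a Hermitian metric whose curvature is a constant multiple of that form times the identity \cite{NS,Donaldson}. Using a pulled-back form, it follows that direct image under an \'etale cover preserves polystability.
\end{enumerate}

\section{Constructing an exceptional homomorphism}\label{sec:hom}

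The goal of this section is the following statement.

\begin{proposition}\label{prop:hom}
Either $f_*F$ is polystable for general $F\in M$, or $f$ has an exceptional homomorphism.
\end{proposition}

\subsection{A canonical subbundle}
For a bundle $E$ on $Y$, let $S(E)$ be the sum of all stable subbundles of maximal slope $\mu_{\max}(E)$. This is the socle of the first step of the Harder--Narasimhan filtration. It is a non-zero polystable subbundle, and it equals $E$ exactly when $E$ is polystable. For every line bundle $N$ we have
\begin{equation}\label{eq:twist}
S(E\otimes N)=S(E)\otimes N.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $T$ be an irreducible variety and $\ca E$ a vector bundle on $Y\times T$. After shrinking $T$, there is a subbundle $\ca S\subset\ca E$ with $\ca S_t=S(\ca E_t)$ for all $t$.
\end{lemma}
\begin{proof}
The subbundle $S$ of the geometric generic fibre is Galois invariant. It therefore descends to the generic fibre and spreads out to a subbundle $\ca S$, of slope $\mu$ say. After shrinking $T$ we have $\mu_{\max}(\ca E_t)=\mu$ for all $t$. We may also assume that each $\ca S_t$ is polystable, by spreading out a decomposition into stable summands over a finite cover. Thus $\ca S_t\subset S(\ca E_t)$.

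The stable subsheaves of $\ca E_t$ of slope $\mu$ that are not contained in $\ca S_t$ form an open subscheme of a finite union of relative Quot schemes. Its generic fibre over $T$ is empty, so it is empty after shrinking $T$ again.
\end{proof}

We apply this to the direct image of a universal bundle on an \'etale chart of $M$. This gives a dense open $U\subset M$ on which $S(f_*F)$ has constant rank $s$ and degree $d'$. By \'etale descent,
\[
\delta\colon U\to\Pic^{d'}(Y),\qquad F\mapsto\det S(f_*F)
\]
is a morphism. If $s=rn$, then the general direct image is polystable. So we assume for the rest of this section that $0<s<rn$.

\subsection{The determinant of the subbundle}

\begin{lemma}\label{lem:det}
The number $m=s/r$ is an integer. There is a homomorphism $u\colon J_X\to J_Y$ with $u\circ f^*=[m]$, such that
\begin{equation}\label{eq:delta}
\delta(F\otimes L)=\delta(F)\otimes u(L)^{\otimes r}
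\end{equation}
whenever $L\in J_X$ and both $F$ and $F\otimes L$ lie in $U$.
\end{lemma}
\begin{proof}
A rational map from a smooth variety to an abelian variety is a morphism, so $\delta$ extends to $M$. It is constant on the fibres of $\det$, since these are unirational. By (F1) it therefore descends to a morphism $\Pic^d(X)\to\Pic^{d'}(Y)$. Up to translations, this morphism is a homomorphism $u$. As $\det(F\otimes L)=\det F\otimes L^{\otimes r}$, we obtain \eqref{eq:delta}.

Fix $F\in U$. For general $N\in J_Y$ the bundle $F\otimes f^*N$ lies in $U$. The projection formula and \eqref{eq:twist} give
\[
\delta(F\otimes f^*N)=\det\bigl(S(f_*F)\otimes N\bigr)=\delta(F)\otimes N^{\otimes s}.
\]
Comparing with \eqref{eq:delta}, we find $r\,(u\circ f^*)=[s]$. The lattice $H_1(J_Y,\ZZ)$ is non-zero, so $r$ divides $s$, and $u\circ f^*=[m]$.
\end{proof}

Since $0<s<rn$, we have $0<m<n$. The next lemma thus finishes the proof of Proposition \ref{prop:hom}.

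\subsection{Bounding the homomorphism}

\begin{lemma}\label{lem:nef}
The class $m\theta_X-u^*\theta_Y$ is nef.
\end{lemma}
\begin{proof}
Let $c\colon B\to J_X$ be a morphism from a smooth projective curve. We must show that $m\deg c^*\theta_X\ge\deg c^*u^*\theta_Y$. Translating $c$ changes neither side, so we may assume that its image contains the origin.

Fix $F\in U$. Then $F\otimes c(t)\in U$ for general $t\in B$. Let $\ca P$ be a line bundle on $X\times B$ that induces $c$ and is trivial on one curve $\{x_0\}\times B$. Its first Chern class $\gamma$ lies in $H^1(X)\otimes H^1(B)$. Put
\[
\ca E=(f\times\mathrm{id})_*(\mathrm{pr}_X^*F\otimes\ca P).
\]
The product of $\gamma$ with a class pulled back from $H^2(X)$ is zero. Grothendieck--Riemann--Roch and (F2) therefore give
\begin{equation}\label{eq:ch2}
\ch_2(\ca E)=\tfrac r2\,\gamma^2=-r\deg c^*\theta_X.
\end{equation}

Filter the generic fibre of $\ca E$ over $B$ by its subbundle $S$, followed by the Harder--Narasimhan filtration of the quotient. Extend this to a filtration
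\[
0=\ca E_0\subset\ca E_1\subset\dots\subset\ca E_k=\ca E
\]
by saturated subsheaves. The quotients $\ca G_i=\ca E_i/\ca E_{i-1}$ are torsion-free of ranks $s_i$, with $s_1=rm$. They are semistable on the general fibre, with slopes $\mu_1\ge\dots\ge\mu_k$. Write
\[
c_1(\ca G_i)=s_i\mu_i\,[\{y\}\times B]+e_i\,[Y\times\{t\}]+\gamma_i,
\qquad\gamma_i\in H^1(Y)\otimes H^1(B).
\]
Summing (F3) over $i$ gives
\begin{equation}\label{eq:bog}
\ch_2(\ca E)\le\sum_i\mu_ie_i+\sum_i\frac{\gamma_i^2}{2s_i}.
\end{equation}

For general $y$, the restriction of $\ca E$ to $\{y\}\times B$ is a direct sum of line bundles of degree zero, and the $\ca E_i$ restrict to subsheaves of it. Hence $e_1+\dots+e_j\le0$ for every $j$, with equality for $j=k$. Summation by parts yields
\[
\sum_i\mu_ie_i=\sum_{j<k}(\mu_j-\mu_{j+1})(e_1+\dots+e_j)\le0.
\]

By (F2), all the $\gamma_i^2$ are non-positive. By \eqref{eq:delta}, the map $B\to\Pic(Y)$ induced by $\det\ca G_1$ is a translate of $r\,(u\circ c)$. Thus $\gamma_1^2=-2r^2\deg c^*u^*\theta_Y$. Now \eqref{eq:ch2} and \eqref{eq:bog} give
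\[
-r\deg c^*\theta_X\le-\frac rm\deg c^*u^*\theta_Y.\qedhere
\]
\end{proof}

\section{The obstruction to splitting a direct image}\label{sec:split}

\begin{lemma}\label{lem:split}
If $g(Y)\ge2$, then $f_*F$ is indecomposable for general $F\in M$.
\end{lemma}
\begin{proof}
Suppose not.

\textbf{Step 1: A splitting that deforms.}
Over an \'etale chart of $M$, the non-trivial idempotent endomorphisms of the bundles $f_*F$ form a scheme of finite type. By assumption it dominates the chart, so it has a section after a further \'etale base change. We obtain a family of bundles on $X$, with bijective Kodaira--Spencer map, whose direct image splits as a family.

Let $F$ be a member of this family. Write $E=f_*F=S\oplus Q$ for the splitting, and $\pi$ for the projector onto $S$. The sheaf $\ca A=f_*\ca End(F)$ is a subalgebra of $\ca End(E)$, and the map
\[
H^1(X,\ca End(F))=H^1(Y,\ca A)\to H^1(Y,\ca End(E))
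\]
takes a first-order deformation of $F$ to its direct image. All these deformations preserve the splitting. Hence both maps
\begin{equation}\label{eq:vanish}
H^1(\ca A)\to H^1(\ca Hom(S,Q)),\qquad H^1(\ca A)\to H^1(\ca Hom(Q,S))
\end{equation}
are zero.

\textbf{Step 2: Prescribing poles.}
Let $Y^\circ$ be the set of points $y$ that are not branch points and satisfy $h^0(\ca O_Y(2y))=1$. Since $g(Y)\ge2$, its complement is finite. Fix $y\in Y^\circ$ and a local coordinate $z$ at $y$. The fibres at $y$ are
\[
E_y=\bigoplus_{f(x)=y}F_x,\qquad\ca A_y=\bigoplus_{f(x)=y}\End(F_x).
\]
For $a\in\ca A_y$, the principal part $a/z$ defines a class in $H^1(\ca A)$. Its images under \eqref{eq:vanish} vanish, so there are sections
\[
\sigma\in H^0(\ca Hom(S,Q)(y)),\qquad\tau\in H^0(\ca Hom(Q,S)(y))
\]
with principal parts $(1-\pi)a\pi/z$ and $\pi a(1-\pi)/z$. The function $\tr(\tau\sigma)$ lies in $H^0(\ca O_Y(2y))=\CC$. Its coefficient of $z^{-2}$ is therefore zero:
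\begin{equation}\label{eq:trace}
\tr\bigl(\pi a(1-\pi)a\bigr)=0\qquad\text{for all }a\in\ca A_y.
\end{equation}

\textbf{Step 3: The diagonal blocks of the projector.}
For $x$ above $y$, let $\pi_x\in\End(F_x)$ be the diagonal block of $\pi$. Take $a=v\otimes\lambda$ with $v\in F_x$ and $\lambda\in F_x^\vee$. Then \eqref{eq:trace} reads
\[
\lambda(\pi_xv)\cdot\lambda\bigl((1-\pi_x)v\bigr)=0.
\]
This holds for all $(v,\lambda)$, so one of the two factors vanishes identically. Hence $\pi_x$ is $0$ or the identity.

The function $x\mapsto\tr\pi_x$ is continuous on the connected curve $f^{-1}(Y^\circ)$ and takes values in $\{0,r\}$, so it is constant. But then $\rk S=\sum_{f(x)=y}\tr\pi_x$ equals $0$ or $rn$, a contradiction.
\end{proof}

\section{Concluding the proof of the main result}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:hom} applied to $f_0$, the bundle $f_{0*}F$ is polystable for general $F$. So is $f_*F=e_*f_{0*}F$, by (F4). If $g(Y)\ge2$, it is also indecomposable by Lemma \ref{lem:split}, and hence stable.
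\end{proof}

It remains to relate exceptional homomorphisms to the Prym variety $P=(\ker\Nm)^0$.

\begin{lemma}\label{lem:prym}
Suppose that $\pi_1(X)\to\pi_1(Y)$ is surjective, and that $u\colon J_X\to J_Y$ satisfies $u\circ f^*=[m]$ with $0<m<n$. Put $v=nu-m\Nm$. Then $v\circ f^*=0$ and $v(P)=J_Y$.
\end{lemma}
\begin{proof}
We have $v\circ f^*=[nm]-[mn]=0$. Since $J_X=f^*J_Y+P$, it suffices to show that $v$ is surjective.

Let $q\colon J_Y\to A=J_Y/v(J_X)$ be the quotient map. Its kernel is connected, so it is surjective on $H_1(-,\ZZ)$. The norm is also surjective on $H_1(-,\ZZ)$, because it induces $f_*\colon H_1(X,\ZZ)\to H_1(Y,\ZZ)$. The identity $n\,(q\circ u)=m\,(q\circ\Nm)$ therefore gives
\[
mH_1(A,\ZZ)\subset nH_1(A,\ZZ).
\]
As $0<m<n$, this forces $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
If $X\to Y'$ had an exceptional homomorphism, its Prym variety would surject onto $J_{Y'}$ by Lemma \ref{lem:prym}. By Poincar\'e reducibility this contradicts the hypothesis. So Theorem \ref{thm:main} applies.
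\end{proof}

\section{Exceptional homomorphisms in families}\label{sec:families}

We deduce Theorem \ref{thm:families} from the following tangent space estimate.

\begin{proposition}\label{prop:tangent}
Let $T$ be a smooth irreducible variety, and let $\ca X\to Y\times T$ be a family of ramified primitive covers $f_t$ of degree $n$. Suppose that the branch points are given by disjoint sections $y_1,\dots,y_k\colon T\to Y$ with constant ramification profiles. Let $D_t$ be the part of the ramification divisor of $f_t$ lying over those $y_i$ that are not constant.

Assume that there is a family of homomorphisms $u_t\colon J_{X_t}\to J_Y$ with $u_t\circ f_t^*=[m]$ and $0<m<n$. Then for general $t$, the image of $(y_1,\dots,y_k)\colon T\to Y^k$ has dimension at most
\[
h^0(X_t,\ca O(D_t))-1.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:families} assuming Proposition \ref{prop:tangent}]
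Let $h=g(X_t)$. If $u$ is exceptional for $f_t$, then $n\theta_{X_t}-(\theta_{X_t}+u^*\theta_Y)$ is nef, because $m+1\le n$. Hence
\begin{equation}\label{eq:degree}
(\theta_{X_t}+u^*\theta_Y)^h\le n^h\,h!.
\end{equation}
Let $H$ be the scheme of pairs $(t,u)$ such that $u$ satisfies \eqref{eq:degree} and $u\circ f_t^*=[m]$ for some $0<m<n$. By Riemann--Roch on abelian varieties, the left side of \eqref{eq:degree} determines the Hilbert polynomial of the graph of $u$. So $H$ is of finite type over $T$. We define $\Sigma$ to be the closure of its image.

Let $\Sigma_0$ be an irreducible component of $\Sigma$. There is a smooth irreducible variety $T'\to H$ that is dominant and generically finite over $\Sigma_0$. After shrinking $T'$ and passing to an \'etale cover, the pulled-back family satisfies the assumptions of Proposition \ref{prop:tangent}. Since the branch map has finite fibres,
\[
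\dim\Sigma_0\le h^0(X_t,\ca O(D_t))-1
\]
for general $t\in T'$.

Let $R_t\ge D_t$ be the full ramification divisor, which has degree $b$. The class $K_{X_t}-R_t=f_t^*K_Y$ is effective, since $g(Y)\ge1$. So $D_t$ is special, and Clifford's theorem gives
\[
\dim\Sigma_0\le\tfrac12\deg D_t\le b/2.
\]
This proves (1). In the situation of (2) we have $\deg D_t\le1$, so $h^0(\ca O(D_t))=1$ and $\Sigma_0$ is a point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tangent}]
We replace $T$ by a small polydisc around a general point, on which $h^0(\ca O(D_t))$ is constant.

\textbf{Step 1: A closed form that determines the cover.}
A ramified primitive cover is surjective on fundamental groups. So by Lemma \ref{lem:prym}, the homomorphisms $v_t=nu_t-m\Nm$ are surjective and satisfy $v_t\circ f_t^*=0$. Choose a section of $\ca X\to T$, and compose the resulting Abel--Jacobi maps with the $v_t$. This gives a holomorphic map $\ca X\to J_Y$. Let $\alpha$ be the pullback of a non-zero holomorphic $1$-form on $J_Y$.

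The form $\alpha$ is closed. Its restriction $\alpha_t$ to $X_t$ is non-zero, because $v_t$ is surjective. The codifferential of $f_t^*\colon J_Y\to J_{X_t}$ is the trace map on $1$-forms, so $\alpha_t$ has trace zero.

Fix a non-zero holomorphic $1$-form $\eta$ on $Y$, and put $w_t=\alpha_t/f_t^*\eta$. This function is non-zero and has trace zero, so it does not lie in $\CC(Y)$. As $f_t$ is primitive,
\begin{equation}\label{eq:generate}
\CC(X_t)=\CC(Y)(w_t).
\end{equation}

\textbf{Step 2: Contracting with a deformation.}
For a holomorphic vector field $\xi$ on $T$, let $\tilde\xi$ be the meromorphic lift to $\ca X$ of the vector field $(0,\xi)$ on $Y\times T$. Near a ramification point of index $\nu$ over $y_i(t)$, we can choose coordinates in which the cover is $y=y_i(t)+z^\nu$. In these coordinates
\[
\tilde\xi=\xi-\frac{\xi(y_i)}{\nu z^{\nu-1}}\,\frac{\partial}{\partial z}.
\]
So the function $\varphi_\xi=\alpha(\tilde\xi)$ restricts to a section of $\ca O(D_t)$ on each fibre. This construction is linear over $\ca O_T$. It defines a map of vector bundles $\Phi$, with fibres
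\[
\Phi_t\colon T_tT\to H^0(X_t,\ca O(D_t))/\CC.
\]
After passing to a smaller polydisc, we may assume that $\Phi$ has constant rank.

\textbf{Step 3: The kernel fixes the branch points.}
Let $\xi=\sum_j\xi_j\,\partial/\partial t_j$ be a section of $\ker\Phi$, so that $\varphi_\xi$ is constant on each fibre. Away from the ramification, use $(y,t)$ as local coordinates on $\ca X$, and write
\[
\alpha=A\,dy+\sum_j\varphi_j\,dt_j.
\]
Then $\varphi_\xi=\sum_j\xi_j\varphi_j$. Since $\alpha$ is closed and the $\xi_j$ do not depend on $y$,
\[
\tilde\xi(A)=\sum_j\xi_j\frac{\partial A}{\partial t_j}
=\sum_j\xi_j\frac{\partial\varphi_j}{\partial y}
=\frac{\partial\varphi_\xi}{\partial y}=0.
\]
Thus every local branch of $w_t$ is constant along the integral curves of $\xi$, and so is the characteristic polynomial of $w_t$ over $\CC(Y)$. By \eqref{eq:generate}, this polynomial determines the cover. The branch points are therefore constant along these curves, that is, $\xi(y_i)=0$ for all $i$.

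It follows that the differential of $(y_1,\dots,y_k)$ has rank at most $\rk\Phi\le h^0(\ca O(D_t))-1$.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[AC81]{AC}
E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bea00]{B00}
A.~Beauville, \emph{On the stability of the direct image of a generic vector bundle}, preprint, 2000.

\bibitem[Bea06]{B06}
A.~Beauville, \emph{Vector bundles on curves and theta functions}, Adv. Stud. Pure Math. \textbf{45} (2006), 145--156.

\bibitem[BNR89]{BNR}
A.~Beauville, M.~S. Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[CLV23]{CLV}
I.~Coskun, E.~Larson and I.~Vogt, \emph{Generic Beauville's conjecture}, arXiv:2307.04730.

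\bibitem[CLV26]{CLVs}
I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[Don83]{Donaldson}
S.~K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

\bibitem[LL22]{LL}
A.~Landesman and D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, arXiv:2202.00039.

\bibitem[Lan04]{Langer}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Mor98]{Moriwaki}
A.~Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{11} (1998), 569--600.

\bibitem[NS65]{NS}
M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965), 540--567.

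\bibitem[Ray82]{Raynaud}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Rib75]{Ribet}
K.~Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann. of Math. \textbf{101} (1975), 555--562.

\bibitem[Ses82]{Seshadri}
C.~S. Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque \textbf{96}, 1982.

\end{thebibliography}

\end{document}
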